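\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{re}{Remark}
\newenvironment{proof}{\noindent\textit{Proof.} }{\hfill$\square$\medskip}

\begin{document}

\title{Polynomial integrals of a two-parameter family\\ of metrics on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all real $k$ and integer $m$ for which the geodesic flow of Tsiganov's metric $\hat{\mathrm g}^{(km)}$ has an additional integral of motion polynomial in momenta. The known finite list extends to infinite series, in which every least order of the integral occurs, and to sporadic metrics with integrals of fifth and tenth order. All other metrics of the family have no such integral of any order, and no potential can produce one.
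\end{abstract}

\section{Introduction}

Polynomial integrals of a geodesic flow are usually found by fixing their order and solving the resulting differential equations. This gives examples, but it cannot show that a list of examples is complete.

Using B\"acklund transformations, Tsiganov \cite{ts17} constructed bi-Hamiltonian systems on the plane with integrals of third, fourth and sixth order. Their geodesic parts belong to the family
\begin{equation}\label{T}
T=\frac{(ku_1+u_2)u_1^m}{u_1-u_2}\,p_{u_1}^2+\frac{(ku_2+u_1)u_2^m}{u_2-u_1}\,p_{u_2}^2\,,
\end{equation}
where $u_{1,2}$ are parabolic coordinates. He conjectured that further members of the family are integrable, and an ansatz of third order led him to the list
\[
m=1,\ k=2;\qquad m=3,\ k=\pm1,3,\tfrac12;\qquad m=4,\ k=\pm1,\pm3,-\tfrac35,-\tfrac17,\tfrac15,\tfrac12 .
\]
Porubov and Tsiganov \cite{pt21} added integrals of fourth order at $m=3$, $k=2$ and at $m=4$, $k=\frac13,\frac35,2$. They also found 21 natural systems with sextic integrals on metrics from the first list. As far as we know, no other cases and no nonexistence results for all orders have been published.

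Our aim is to settle the question for all $k\in\mathbb R$, $m\in\mathbb Z$ and all orders. We call a local integral polynomial in momenta \emph{nontrivial} if it is not a polynomial in $T$. Let $N_{k,m}$ be the least order of a nontrivial integral, with $N_{k,m}=\infty$ if there is none.

Three cases are elementary. At $k=-1$ the metric is flat. At $m=2$ it has the integral $u_1p_{u_1}+u_2p_{u_2}$. At $k=0$ it is a St\"ackel metric with the integral $(u_1^mp_{u_1}^2-u_2^mp_{u_2}^2)/(u_1-u_2)$. Moreover, the inversion $u_i\to1/u_i$ maps $T$ to a multiple of the Hamiltonian with parameters $(1/k,4-m)$, so that
\[
N_{k,m}=N_{1/k,\,4-m}\,,\qquad k\neq0 .
\]
It remains to consider $k\neq0,-1$ and $m\le1$. Below, fractions $P/Q$ are in lowest terms with $Q>0$.

\begin{theo}\label{main}
Let $k\neq0,-1$ be real and let $m\le1$ be an integer. Then $N_{k,m}$ is finite exactly in the following cases.
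\begin{enumerate}
\item $m=1$ and $k=P/Q\in(0,1]$. Here $N_{k,1}=Q$ for odd $PQ$ and $N_{k,1}=2Q$ for even $PQ$.
\item $m=1$ and $k=2,\,4,\,-3$. Here $N_{k,1}=3,\,5,\,5$, respectively.
\item $m=0$ and either $k>-1$ is rational, or
\[
k=-2P-1\,,\quad k=-1-\frac2P\quad(P=2,3,\dots),\qquad\mbox{or}\qquad k=-\frac{13}3\,,\ -\frac{11}5\,.
\]
Here $N_{1,0}=1$, and the other orders are listed in Proposition~\ref{p-m0}. In the last two cases $N_{k,0}=10$.
\end{enumerate}
In particular, $N_{k,m}=\infty$ for all $m\le-1$.
\end{theo}

Other systems with integrals of arbitrarily high order are known \cite{gs24,kiy01,mpt11}. We build integrals from Darboux polynomials, a classical device used for natural systems in \cite{mp04} and for geodesic flows in \cite{gs26}. Nonexistence of integrals has been proved for particular metrics up to a fixed order, as in \cite{km12}, and for generic metrics \cite{km16}. To treat all orders we expand an integral near the complex null cone. The first term of this expansion goes back to Birkhoff and Kolokoltsov \cite{kol}. Using the next term as an obstruction is in the spirit of Ziglin \cite{zig} and of Morales-Ruiz, Ramis and Sim\'o \cite{mrs}, although we do not need their theorems.

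The rest of this Section concerns analytic continuation of integrals. Section 2 deals with $m=1$ and $m=0$, and Section 3 with $m\le-1$.

\subsection{Analytic continuation of integrals}

It is enough to study integrals homogeneous in momenta, and we may allow complex coefficients. We use the classical fact that the equation $\{T,F\}=0$ for such integrals is of finite type \cite{km16,wolf}. Namely, its local solutions of order $N$ form a finite-dimensional space $\mathcal K_N$. They are analytic, and they continue along every complex path on which the metric is holomorphic and nondegenerate. Thus $N_{k,m}$ does not depend on the domain and can be computed in complex coordinates.

\begin{prop}\label{p-ext}
Let $T$ be a quadratic form in momenta with entire coefficients on $\mathbb C^2$, nondegenerate outside a curve $\Delta$. Suppose that, outside a discrete set, $\Delta$ is smooth and $T\neq0$ on its nonzero conormal vectors. Then every local polynomial integral of $T$ has entire coefficients.
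\end{prop}

\begin{proof}
Let $\ell=0$ be a local equation of $\Delta$ at a nonexceptional point $q$. The trajectory through $(q,d\ell)$ leaves $\Delta$, since $\dot\ell=2T(d\ell)\neq0$. Take any branch $F$ of an integral near the end of a short arc of this trajectory. Composing $F$ with the flow continues it analytically along the arc to a neighbourhood of $(q,d\ell)$. By the identity theorem it remains polynomial in momenta, so its coefficients are holomorphic at $q$. Hence integrals continue along all paths in the complement of a discrete set. This complement is simply connected, and Hartogs' theorem completes the proof.
\end{proof}

\section{Integrable systems with integrals of motion of arbitrary order in momenta}

\subsection{Case $m=1$}

In the coordinates $x=u_1+u_2$, $y=2\sqrt{-u_1u_2}$ we have
\[
T=xW+(k-1)p_xD\,,\qquad W=p_x^2+p_y^2\,,\qquad D=xp_x+yp_y\,.
\]
At $k=1$ the momentum $p_y$ is an integral, so let $k\neq0,\pm1$. With $\zeta=p_x/p_y$, Hamilton's equations give
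\[
\dot p_y=(1-k)p_xp_y\,,\qquad \dot W=-2kp_xW\,,\qquad \dot\zeta=-p_y(1+\zeta^2)\,,\qquad \dot D=T\,.
\]
Therefore, for every $k$ there are two more independent integrals
\[
G=p_y^kW^{(1-k)/2}\,,\qquad Z=\frac{GD}{T}+\Psi(\zeta)\,,\qquad \Psi(\zeta)=\int_0^\zeta(1+s^2)^{-(k+1)/2}ds\,.
\]

\begin{prop}\label{p-m1}
At $m=1$ nontrivial integrals exist exactly in cases 1 and 2 of Theorem~\ref{main}, and their least orders are as stated there. In case 1 the least order is attained by $G^Q$ or $G^{2Q}$. In case 2 it is attained by
\[
\begin{array}{ll}
k=2:& F=p_y^2\,(2xp_x+yp_y)\,,\\[4pt]
k=4:& F=p_y\bigl(12xyp_x+(9y^2-4x^2)p_y\bigr)\bigl(2xp_x(4p_x^2+3p_y^2)+3yp_y(2p_x^2+p_y^2)\bigr)\,,\\[4pt]
k=-3:& F=p_y\bigl((yp_x+2xp_y)^2+9y^2p_y^2\bigr)^2\,.
\end{array}
\]
\end{prop}

\begin{proof}
Each outer bracket $K$ in these formulae satisfies $\dot K=cp_xK$. Here $c=2$ at $k=2$, $c=7$ and $c=-4$ at $k=4$, and $c=-2$ at $k=-3$. Hence the three functions $F$ are integrals.

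Conversely, the form $T$ degenerates on the lines $\pm2\sqrt k\,x=(k-1)y$, and on their conormals $(\pm2\sqrt k,1-k)$ it equals $(k+1)^2x$. By Proposition~\ref{p-ext} every integral is entire. Since $T$ is homogeneous in $x,y$, we may take a nontrivial integral $F$ to be a homogeneous polynomial of degree $d$ in $x,y$ and of order $N$ in momenta.

The linear map $(x,y)\mapsto(T,D)$ has determinant $p_yW$. So $F=T^d\sum f_l\,(D/T)^l$ with rational homogeneous $f_l(p_x,p_y)$. Substitute $D/T=(Z-\Psi)/G$. The coefficients of the powers of $Z$ are then integrals that depend only on the momenta and are homogeneous of degree $N-2d$. As $\dot\zeta\neq0$, they are multiples of $G^{N-2d}$. Thus
\begin{equation}\label{F1}
F=T^dG^{-e}\Phi(Z)\,,\qquad N=2d-e\ge2L-e\,,
\end{equation}
where $\Phi$ is a polynomial of degree $L\le d$.

Let $L=0$. Since $T$ is not divisible by $p_y$ or $p_x\pm ip_y$, the function $G^{-e}$ is a nonconstant polynomial. So $-ke$ and $-(1-k)e/2$ are nonnegative integers, which gives case 1 with the stated orders.

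Let $L\ge1$. Both $f_L$, which is a multiple of $G^{L-e}$, and $f_{L-1}/f_L=(L\Psi+\mathrm{const})/G$ are rational. Hence the equation
\begin{equation}\label{g1}
(1+\zeta^2)g'-(k-1)\zeta g=1\,,
\end{equation}
whose solutions are $(\Psi+\mathrm{const})(1+\zeta^2)^{(k-1)/2}$, has a rational solution. A pole of it must lie at $\pm i$ and have order $(1-k)/2$, so that $k\le-3$ is odd. If there is no pole, the odd part of $g$ is a polynomial solution, necessarily of degree $k-1$. Then $k\ge2$ is even, and rationality of $G^{L-e}$ gives $L\equiv e \pmod 2$.

For these $k$, near $\zeta=\infty$ and $\zeta=\pm i$ we have $\Psi=z+g_0(1+\zeta^2)^{(1-k)/2}$ with a constant $z$ and a holomorphic solution $g_0$ of (\ref{g1}). For $k>0$, $z=0$ at $\pm i$ and $z=\pm\Psi(+\infty)$ at infinity, according to the branch of the square root. For $k<0$, $z=\pm\Psi(i)$ at $\pm i$ and $z=0$ at infinity. In either case there are two distinct nonzero values of $z$. Let $r$ be the smaller of their multiplicities as roots of $\Phi$, so that $L\ge2r$.

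Now $Z-z=GT^{-1}(D+Tg_0/p_y)$. By (\ref{g1}), $g_0=-1/(k\zeta)+\cdots$ at infinity and $g_0=-1/((k-1)\zeta)$ at $\pm i$. Hence $D+Tg_0/p_y$ vanishes on $p_y=0$ and on $W=0$, respectively. The zero is simple, because the Jacobian of $T$ and this function with respect to $x,y$ is $p_yW$. Thus
\[
Z-z\sim p_y^{k+1}\quad\mbox{at } p_y=0\,,\qquad Z-z\sim W^{(3-k)/2}\quad\mbox{at } W=0\,.
\]
We now require that (\ref{F1}) have no poles on these divisors.

For $k\ge4$ this means $(k+1)r\ge ke$ and $(k-1)e\ge(k-3)L$. So $e>0$ and $k^2-1\ge2k(k-3)$, which forces $k=4$. If $e=1$, then $L\ge3$ by parity and $N\ge5$. If $e\ge2$, then $N\ge4r-e\ge11e/5>4$.

For $k=2$ we have $3r\ge2e$. If $e\ge1$, then $N\ge4r-e\ge5r/2>2$. If $e\le0$, then $N\ge2L-e\ge3$ by parity.

For $k\le-3$ the conditions are $(3-k)r\ge(1-k)e$ and $-ke\ge-(k+1)L$. So $e>0$ and $k(k-3)\ge2(k^2-1)$, which forces $k=-3$. Then $2e/3\le r\le3e/4$, whence $e\ge3$ and $N\ge4r-e\ge5e/3\ge5$.
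\end{proof}

\subsection{Case $m=0$}

At $k=1$, in the coordinates $u_1+u_2$ and $u_1u_2$, the Hamiltonian does not depend on the second coordinate. So $N_{1,0}=1$. For $k\neq0,\pm1$ put
\[
x=u_1+u_2\,,\qquad y=u_1u_2+\frac{x^2}{2(k-1)}\,,\qquad \mu=\max\Bigl(\frac{k+1}{k-1},\frac2{1-k}\Bigr)\,.
\]
The two numbers in the last bracket add up to one. Hence $\mu\ge1/2$, and $\mu>1$ exactly when $k>-1$. In these coordinates $T=(k-1)H$, where
\[
H=p_x^2-\Bigl(y+\frac{\mu(\mu-1)}4x^2\Bigr)p_y^2\,.
\]
The flow of $H$ has the Darboux polynomials $p_y$ and
\[
L_+=p_x+\frac\mu2\,xp_y\,,\qquad L_-=p_x+\frac{1-\mu}2\,xp_y\,,
\]
which satisfy
\begin{equation}\label{dar}
\dot p_y=p_y^2\,,\qquad \dot L_+=\mu p_yL_+\,,\qquad \dot L_-=(1-\mu)p_yL_-\,.
\end{equation}
In particular, $L_+L_-/p_y$ is a rational integral for every $k$.

\begin{prop}\label{p-m0}
At $m=0$ and $k\neq0,\pm1$ nontrivial integrals exist exactly for the following values of $\mu$:
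\[
\begin{array}{l|c|l}
\mu& N_{k,0}&\mbox{integral of least order}\\ \hline
P/Q>1& P& L_-^Q\,p_y^{P-Q}\\[3pt]
P/(P+1),\ \ P\ge3\mbox{ odd}& P& L_-\bigl(L_-^P-H^{(P-1)/2}L_+\bigr)/p_y\\[3pt]
P/(P+1),\ \ P\ge4\mbox{ even}& 2P& L_-^2\bigl(L_-^{2P}-H^{P-1}L_+^2\bigr)/p_y^2\\[3pt]
2/3& 3& L_+\bigl(L_-^4-HL_+^2\bigr)/p_y^2\\[3pt]
5/8& 10& L_-\bigl(L_-^5-HL_+^3\bigr)^3/p_y^6
\end{array}
\]
These values correspond to case 3 of Theorem~\ref{main}.
\end{prop}

\begin{proof}
The form $H$ degenerates on a parabola, and on its conormals it equals $\mu^2(\mu-1)^2x^2/4$. By Proposition~\ref{p-ext} every integral is entire. So we may take a nontrivial integral $F$ to be a polynomial of order $N$, homogeneous with respect to the weights $1,2,-1,-2$ of $x,y,p_x,p_y$.

For $\mu\neq1/2$, $F$ is a polynomial in $H,L_+,L_-,p_y^{\pm1}$. By (\ref{dar}) and homogeneity,
\begin{equation}\label{F0}
F=p_y^{-d}\sum c_{ij}H^lL_+^iL_-^j\,,\qquad \mu i+(1-\mu)j=d\,,\qquad 2l+i+j=N+d\,,
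\end{equation}
with a fixed integer $d$. If $\mu$ is irrational, then $i=j=d$. The sum has one term, which is trivial for $d=0$ and has a pole for $d>0$.

For $\mu=1/2$ we have $L_+=L_-=L$, and we use the generators $H,L,X=xp_y,p_y^{\pm1}$. Since $\dot X=p_y(X/2+2L)$, the operator $p_y^{-1}d/dt$ has nilpotent part $2L\partial_X$. Its kernel is therefore free of $X$, and again $F$ is a single term $H^lL^{2d}p_y^{-d}$, which is impossible.

Let $\mu=P/Q>1/2$ and $\alpha=Q-P$. The exponents in (\ref{F0}) are
\[
i=d+\alpha t\,,\qquad j=d-Pt\,,\qquad 2l=N-d+(P-\alpha)t\,,\qquad t\in\mathbb Z\,.
\]
So the values of $t$ in $F$ differ by multiples of $\nu$, where $\nu=1$ for even $Q$ and $\nu=2$ for odd $Q$. They do not exceed $d/P$. If $t_0$ is the least of them, then
\begin{equation}\label{low}
N\ge(d+\alpha t_0)-Pt_0\ge-Pt_0\,.
\end{equation}
Write
\[
F=p_y^{-d}H^{(N-d)/2}(L_+L_-)^d\sum c_tZ^t\,,\qquad Z=H^{(P-\alpha)/2}L_+^\alpha L_-^{-P}\,,
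\]
where $H^{1/2}=p_x+O(p_y^2)$. Then $Z=1+O(p_y^2)$, because $\alpha\mu=P(1-\mu)$. The coefficient of $p_y^2$ in $Z$ depends on $y$, so it is not zero. Together with (\ref{dar}), this shows that the functions in the table are polynomial integrals.

It also shows that, for $d>0$, the sum $\sum c_tZ^t$ must vanish at $Z=1$ to order at least $\lceil d/2\rceil$. By the Vandermonde determinant it then has more than $\lceil d/2\rceil$ terms, and so
\begin{equation}\label{t0}
t_0\le\lfloor d/P\rfloor-\nu\lceil d/2\rceil\,.
\end{equation}
As $P\nu>2$, we get $t_0\le-1$. For $d\le0$ this also holds, unless $F$ is a power of $H$. Hence always $N\ge P$, which settles the first two rows.

If $\mu<1$, then $d>0$, and $i\ge0$ gives $t_0\ge-d/\alpha$. Therefore
\begin{equation}\label{ar}
\lfloor d/\alpha\rfloor+\lfloor d/P\rfloor\ge\nu\lceil d/2\rceil\,,\qquad\mbox{so that}\qquad \frac1\alpha+\frac1P\ge\frac\nu2\,.
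\end{equation}
The integers $\alpha<P$ are coprime, and both are odd when $\nu=1$. So either $\alpha=1$ or $(\alpha,P)=(3,5)$.

It remains to apply (\ref{low}) and (\ref{t0}). For $\alpha=1$ and even $P\ge4$ we have $t_0\le-2$, so $N\ge2P$. For $(\alpha,P)=(1,2)$, either $t_0\le-2$, or $t_0=-1$ and $d=2$, so $N\ge3$. For $(3,5)$, inequality (\ref{ar}) needs $d\ge6$. Then $t_0\le-2$ and $N\ge10$.
\end{proof}

\begin{re}\rm
The systems of Proposition~\ref{p-m0}, and those with $k=2,4,-3$ in Proposition~\ref{p-m1}, are superintegrable. Indeed, take the displayed factors of the integral together with $p_y,L_\pm$ (at $m=0$) or $p_y,W$ (at $m=1$), dividing the brackets in the table by $p_y^2$. These are Darboux polynomials whose cofactors are rational multiples of one momentum, and both signs occur. So some product of positive powers of all of them is an integral. Multiplying by its powers, we see that suitable powers of $L_+p_y^{-\mu}$ and $L_-p_y^{\mu-1}$, or of $G$, are ratios of polynomial integrals. The triples $H,L_+p_y^{-\mu},L_-p_y^{\mu-1}$ and $T,G,F$ are independent.
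\end{re}

\section{Other metrics of the family}

In this Section
\[
n=2-m\ge3\,,\qquad \kappa=\frac{k-1}{k+1}\neq\pm1\,.
\]
We assume that a nontrivial integral exists and derive a contradiction. The case $\kappa=0$ is postponed to the last subsection.

\subsection{Expansion near the null cone}

Put $u_{1,2}=e^{w\pm i\theta}$ and $v=\cos\theta$, and define
\[
R\cos\psi=\cos\theta\,,\qquad R\sin\psi=\kappa\sin\theta\,,\qquad \phi=\psi-n\theta\,,\qquad \delta=\frac{d\psi}{d\theta}=\frac\kappa{R^2}\,.
\]
The point $(v,R)$ lies on the conic
\[
\mathcal C:\qquad R^2=\kappa^2+(1-\kappa^2)v^2\,,
\]
which is smooth for $\kappa\neq0$. In the coordinates $w,v$ we have $T=(k+1)H/4$, where
\[
H=e^{-nw}\Bigl(A\bigl(p_w^2-(1-v^2)p_v^2\bigr)+2Bp_wp_v\Bigr)\,,
\]
\[
A=\frac{R\sin\phi}{\sin\theta}=\kappa\cos n\theta-\cos\theta\,\frac{\sin n\theta}{\sin\theta}\,,\qquad
B=R\cos\phi=\cos\theta\cos n\theta+\kappa\sin\theta\sin n\theta\,.
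\]
Here $A$ and $B$ are polynomials in $v$, $\deg A=n$, and $B^2+(1-v^2)A^2=R^2$.

The form $H$ degenerates on the lines $R=0$. There $v^2\neq1$. Also $A\neq0$ there, since otherwise both numbers $B\pm iA\sin\theta=(\cos\theta\pm i\kappa\sin\theta)e^{\mp in\theta}$ would vanish. So Proposition~\ref{p-ext} applies, and all integrals are entire in $w,v$.

Let $N=N_{k,m}$. As $\partial_wH=-nH$, the operator $\partial_w$ acts on $\mathcal K_N$ modulo trivial integrals. An eigenvector of this action gives a nontrivial integral
\begin{equation}\label{F}
F=e^{bw}\sum_{l=0}^Na_l(v)\,p_w^{N-l}p_v^l+\gamma wH^{N/2}\,,
\end{equation}
where the constant $\gamma$ is zero unless $N$ is even and $b=-nN/2$. By minimality of $N$, $F$ is not divisible by $H$.

Null covectors are parametrized by $\mathcal C$:
\[
\frac{p_v}{p_w}=\sigma=\frac{B+R}{(1-v^2)A}=\frac A{R-B}\,,\qquad \Omega=\sigma\,dv=-\cot\frac\phi2\,d\theta\,.
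\]
The finite poles of $\sigma$ and $\Omega$ lie over the zeros of $(1-v^2)A$, on the sheet $R=B\neq0$. Counted with multiplicity, there are $n+2$ of them. At a simple pole
\begin{equation}\label{res}
\mathop{\rm res}\Omega=\frac2{n-\delta}\quad(v^2\neq1)\,,\qquad\quad \mathop{\rm res}\Omega=\frac1{n-\kappa}\quad(v^2=1)\,,
\end{equation}
and $\delta=\kappa$ at $v^2=1$. Near each of the two points at infinity we choose $e^{i\theta}\sim2v$. Then $\cot(\phi/2)=-i+O(v^{-n})$, and up to a constant factor
\begin{equation}\label{h}
h=\exp\Bigl(n\int\Omega\Bigr)=e^{in\theta}\bigl(1+O(v^{-n})\bigr)\,.
\end{equation}

Let $\varepsilon=e^{nw}H/p_w^2$. Near the null cone $p_v=p_w(\sigma-\varepsilon/(2R)+O(\varepsilon^2))$. Taking $v$ as time on a level of $H$, we obtain
\[
\frac{dw}{dv}=-\sigma-\frac\varepsilon{2R}+O(\varepsilon^2)\,,\quad
\frac{d\ln p_w}{dv}=-\frac{n\varepsilon}{2R}+O(\varepsilon^2)\,,\quad
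\frac{d\ln\varepsilon}{dv}=-n\sigma+O(\varepsilon)\,.
\]
Expand the first term of (\ref{F}) as $e^{bw}p_w^Nf\,(1+g\varepsilon+\cdots)$. The functions $f=\sum a_l\sigma^l\not\equiv0$ and $g$ are meromorphic on the finite part of $\mathcal C$. If $\gamma=0$ or $N>2$, the terms of order $0$ and $1$ in $dF/dv=0$ give
\begin{equation}\label{fg}
df=bf\,\Omega\,,\qquad dg-ng\,\Omega=\frac{b+nN}2\,\frac{dv}R\,.
\end{equation}
If $N=2$ and $b=-n$, the second equation becomes $d(fg)=\gamma\Omega+nf\,dv/(2R)$. At infinity $f=O(v^{-n})$, while $\Omega$ has a nonzero residue. Hence $\gamma=0$, and (\ref{fg}) holds in all cases.

\begin{prop}\label{p-red}
The number $b$ is an integer, and the equation
\begin{equation}\label{L}
\mathcal Lg\equiv\frac{dg}{d\theta}+n\cot\frac\phi2\;g=\sin\psi
\end{equation}
has a solution that is a rational function on $\mathcal C$.
\end{prop}

\begin{proof}
By (\ref{h}) and (\ref{fg}), $f\sim v^b$ at both points at infinity. So $b\in\mathbb Z$ and $f$ is rational. It has at most $N(n+2)$ finite poles. If $b=-nN$, it has $2nN$ zeros at infinity, which is impossible for $n\ge3$.

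So $b+nN\neq0$. Since $\sin\psi\,d\theta=-\kappa\,dv/R$, a multiple of $g$ satisfies (\ref{L}). By variation of constants and (\ref{h}), every solution is meromorphic at infinity, with
\begin{equation}\label{ginf}
g=\mathrm{const}\cdot\cos n\theta+O(1)\,.
\end{equation}
Hence $g$ is rational.
\end{proof}

From now on $g$ denotes a rational solution of (\ref{L}). We use two identities, which follow from $n\theta=\psi-\phi$:
\begin{equation}\label{id}
\mathcal L(\cos n\theta-\cos\psi)=(n+\delta)\sin\psi\,,\qquad \mathcal L(1-\cos\phi)=\delta\sin\phi\,.
\end{equation}

\begin{prop}\label{p-res}
We have $\kappa>0$, and at some finite pole of $\Omega$
\begin{equation}\label{reson}
\delta=n+\frac{2n}L\,,\qquad L\in\{1,2,3,\dots\}\,.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $g$ has no finite poles. Its even part with respect to $R\to-R$ is then a polynomial in $v$, equal to $c_1\cos n\theta+c_2$ by (\ref{ginf}). Since $\cos\psi=v/R$ and $\cos\phi=B/R$, the function
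\[
\chi=g-c_1(\cos n\theta-\cos\psi)-c_2(1-\cos\phi)
\]
is odd in $R$. By (\ref{id}), $\mathcal L\chi$ is also odd. But $\cot(\phi/2)=\cot\phi+1/\sin\phi$, so the even part of $\mathcal L\chi$ is $n\chi/\sin\phi$. Hence $\chi=0$, and (\ref{L}) becomes
\[
c_1(nR^2+\kappa)+c_2A=R^2\,.
\]
As $\deg A\ge3$, we get $c_2=0$. Then $nc_1=1$ and $\kappa c_1=0$, a contradiction.

So $g$ has a finite pole. Comparing leading terms in (\ref{L}), we see that it is a simple pole of $\Omega$ at which $n\mathop{\rm res}\Omega$ is a negative integer. By (\ref{res}) this gives (\ref{reson}).

If $\kappa<0$, then $\phi$ decreases from $0$ to $-(n+1)\pi$ as $\theta$ runs over $[0,\pi]$. So all $n$ zeros of $A$ lie in $(-1,1)$, and $\delta<0$ at all finite poles of $\Omega$. This contradicts (\ref{reson}).
\end{proof}

\subsection{Case $n=3$}

\begin{prop}\label{p-3}
For $n=3$ and $\kappa>0$, equation (\ref{L}) has no rational solution.
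\end{prop}

\begin{proof}
Here $A=v\bigl(4(\kappa-1)v^2+1-3\kappa\bigr)$, and $B$ is even with $B(0)=-\kappa$. The involution $(v,R)\to(-v,R)$ preserves $\Omega$ and changes the sign of $dv/R$. So we may assume that $g$ is odd in $v$. For a constant $\delta_0>0$ put
\[
\chi=g-\frac{\cos3\theta-\cos\psi}{3+\delta_0}\,.
\]
This function is odd and holomorphic at the point $(0,\kappa)$, where $\Omega$ is regular, so it vanishes there. By (\ref{id}),
\begin{equation}\label{mono}
d\Bigl(\frac\chi h\Bigr)=\frac{\kappa(\delta-\delta_0)}{3+\delta_0}\,\frac{dv}{Rh}\,.
\end{equation}
We find a path from $(0,\kappa)$ such that $\chi/h$ also vanishes at its other end, while the right-hand side of (\ref{mono}) has constant sign up to a constant factor. This is a contradiction.

For $\kappa<1$ take $\delta_0=\kappa$ and the real arc $0\le\theta\le\pi/2$, which ends at $(1,1)$. For $\theta>0$ on this arc, $-3\pi/2<\phi<0$ and $\delta>\kappa$. So $\Omega$ is regular there and the sign is constant. At the end point $h\sim(1-v)^{3/(3-\kappa)}$, with exponent in $(1,2)$, and $\delta-\delta_0=O(1-v)$. Comparing leading terms in (\ref{mono}) gives $\chi=O((1-v)^2)$. Hence $\chi/h\to0$.

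For $\kappa>1$ take $\delta_0=1/\kappa$ and the path on which $v$ is imaginary and $R$ is real. It passes through a point at infinity and ends at $(0,-\kappa)$. On its interior $\delta<\delta_0$, and $\Omega$ is real and has no finite poles, because all zeros of $A$ are real. At infinity $\chi/h$ is holomorphic and $dv/(Rh)\sim v^{-4}dv$ has a double zero, so the sign does not change. At the end point $h\sim v^{6/(3-1/\kappa)}$, with exponent in $(2,3)$, and $\delta-\delta_0=O(v^2)$. Hence $\chi=O(v^3)$ and $\chi/h\to0$.
\end{proof}

\subsection{Case $n\ge4$}

In this case we exclude (\ref{reson}) by arithmetic. We shall use the coordinates $\xi\pm i\eta=u_{1,2}^{n/2}$, in which $H$ is a constant multiple of
\begin{equation}\label{cheb}
\kappa(p_\xi^2-p_\eta^2)-2\cot\theta\;p_\xi p_\eta\,,\qquad \zeta=\frac\eta\xi=\tan\frac{n\theta}2\,.
\end{equation}

\begin{prop}\label{p-b}
If $n\ge4$ and $\kappa>0$, then $b\neq0$.
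\end{prop}

\begin{proof}
For $\pi/n<\theta<3\pi/n$ the variable $\zeta$ runs over $\mathbb R$, and $C(\zeta)=-\kappa^{-1}\cot\theta$ is bounded with $C'>0$. So there is a point $\zeta_0$ with $C(\zeta_0)=\zeta_0$ and $0<\lambda=C'(\zeta_0)\le1$.

If $b=0$, then $F=(\xi p_\xi)^N\Phi(\zeta,Z)$, where $Z=p_\eta/p_\xi$ and $\Phi$ has degree at most $N$ in $Z$. The condition $\{H,F\}=0$ reads
\[
\bigl(C-\zeta-(1+\zeta C)Z\bigr)\Phi_\zeta-C'Z(1+\zeta Z)\Phi_Z+N\bigl(1+(C+\zeta C')Z\bigr)\Phi=0\,.
\]
Let $\Phi_d$ be the lowest homogeneous part of the Taylor series of $\Phi$ in $Y=\zeta-\zeta_0$ and $Z$, and let $d$ be its degree. Then
\[
\bigl((\lambda-1)Y-(1+\zeta_0^2)Z\bigr)\partial_Y\Phi_d-\lambda Z\partial_Z\Phi_d+N\Phi_d=0\,.
\]
If the highest power of $Z$ in $\Phi_d$ were $Z^l$ with $l<d$, the term $Y^{d-l-1}Z^{l+1}$ in this equation could not cancel. So $\Phi_d$ contains $Z^d$, and $d\le N$. The lowest power $Z^j$ in $\Phi_d$ gives $N=(1-\lambda)(d-j)+\lambda j$. For $\lambda<1$ this contradicts $d\le N$.

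For $\lambda=1$ let $a(\zeta)Z^l$ be the lowest term of $\Phi$ in $Z$. It satisfies $(C-\zeta)a'=(lC'-N)a$. Since $C-\zeta$ has a multiple zero at $\zeta_0$, we must have $l=N$. Then $\Phi$ is a multiple of $(C-\zeta)^NZ^N$, which again contradicts $d\le N$.
\end{proof}

Since $b$ is a nonzero integer and $\Omega=df/(bf)$, all poles of $\Omega$ are simple and have rational residues. By (\ref{res}), $\kappa$ is rational, and so is $\delta=\kappa/R^2$ at each zero of $A$. Consequently,
\begin{equation}\label{rat}
c=2\cos2\theta=4v^2-2\in\mathbb Q\qquad\mbox{at every zero of }A\,.
\end{equation}

\begin{prop}\label{p-ar}
For $n\ge4$, conditions (\ref{reson}) and (\ref{rat}) are incompatible.
\end{prop}

\begin{proof}
Below, $c=a/d$ is written in lowest terms with $d>0$.

Suppose first that (\ref{reson}) holds at a pole with $v\neq0,\pm1$. There $\phi\in2\pi\mathbb Z$, so
\[
\delta=\frac{\sin2\psi}{\sin2\theta}=\frac{\sin2n\theta}{\sin2\theta}=U(c)\,,
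\]
where $U$ is a monic integer polynomial of degree $n-1$. The denominator of $U(c)$ is $d^{n-1}$, and hence $L\ge d$. Since $|U|\le n$ on $[-2,2]$, we have $|c|\ge2+1/d$. On $[2,\infty)$ the polynomial $U$ is convex, with $U(2)=n$ and $U'(2)=n(n^2-1)/6$. Therefore
\[
\frac{2n}d\ge\frac{2n}L=U(|c|)-n\ge\frac{n(n^2-1)}{6d}\,,
\]
which is false for $n\ge4$.

Now put $K=n+2n/L$. If (\ref{reson}) holds at $v=\pm1$, then $\kappa=K$. If it holds at $v=0$, then $n$ is odd and $\kappa=1/K$. As $K>n$, the equation $\tan n\theta=K\tan\theta$ has a root $\theta\in(0,\pi/(2n))$. In the first case $\cos\theta$ is a zero of $A$, and in the second case $\sin\theta$ is. In both cases $c=2\cos2\theta=a/d$ is rational, and
\begin{equation}\label{frac}
\frac{\sin(n+1)\theta}{\sin(n-1)\theta}=\frac{K+1}{K-1}=\frac{(n+1)L+2n}{(n-1)L+2n}\,.
\end{equation}

Write $n+1=2l+\nu$ with $\nu\in\{1,2\}$, and put $x_j=d^j\sin((2j+\nu)\theta)/\sin\nu\theta$. Then $x_0=1$, $x_1=a+(2-\nu)d$ and $x_{j+1}=ax_j-d^2x_{j-1}$. By induction, $x_j$ is an integer coprime to $d$ and to $x_{j-1}$. So (\ref{frac}) equals $x_l/(dx_{l-1})$ in lowest terms. Eliminating $L$, we find that
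\[
M=(n+1)dx_{l-1}-(n-1)x_l=\frac{2(n^2-1)d^l}{\sin\nu\theta}\int_0^\theta\sin ns\,\sin s\,ds
\]
divides $4n$. We estimate $M$ by means of
\[
\sin ns\ge\frac{2n}\pi\sin s\,,\quad \int_0^\theta\sin^2s\,ds\ge\frac{\sin^3\theta}3\,,\quad
\sin\nu\theta\le\nu\sin\theta\,,\quad 4\sin^2\theta=2-c\ge\frac1d\,.
\]
Then $M\le4n$ gives $(n^2-1)d^{l-1}\le12\pi\nu$. Since $2\cos(\pi/n)<c<2$, we have $d\ge2$, and only $n=4$, $c=3/2$ and $n=5$, $c=5/3$ remain. In these cases $M=17$ and $M=26$, which exceed $4n$.
\end{proof}

Propositions~\ref{p-red}--\ref{p-ar} prove that $N_{k,m}=\infty$ for $m\le-1$ and $k\neq0,\pm1$.

\subsection{Case $k=1$}

Here $\kappa=0$, and the conic splits into the lines $R=\pm v$, on which $h=1\mp\cos n\theta$. We again take an integral (\ref{F}) of least order. Its coefficients may branch at $v=0$, but they continue analytically along all paths in $v\neq0$.

Suppose first that $N=2$ and $b=-n$. By (\ref{cheb}), $H$ is a multiple of $p_\xi p_\eta/\Lambda$ with $\Lambda=\tan\theta$. In
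\[
F=\alpha p_\xi^2+\beta p_\eta^2+\Gamma p_\xi p_\eta/\Lambda
\]
the coefficients $\alpha(\xi)$ and $\beta(\eta)$ are homogeneous of degree zero, hence constant. The remaining equations $\Gamma_\eta=-2\alpha\Lambda_\xi$ and $\Gamma_\xi=-2\beta\Lambda_\eta$ imply $\alpha\Lambda_{\xi\xi}=\beta\Lambda_{\eta\eta}$. So $(\beta-\alpha\zeta^2)\,d\Lambda/d\zeta$ is constant, that is,
\[
\beta\cos^2\frac{n\theta}2-\alpha\sin^2\frac{n\theta}2=\mathrm{const}\cdot\cos^2\theta\,.
\]
For $n\ge3$ this forces $\alpha=\beta=0$, and $F$ is trivial.

In all other cases (\ref{fg}) holds on any line $R=\pm v$ over which $F$ does not vanish identically on the null cone. There is at least one such line. The second equation says that $d(g/h)$ is a nonzero multiple of $(b+nN)\,dv/(vh)$. The form $dv/(vh)$ has a nonzero residue at $v=1$ on the line $R=v$. On the line $R=-v$ it has the residue $-2/(n\cos(\pi/n))^2$ at $\theta=\pi/n$. As $g$ is meromorphic near these points, $b=-nN$, and hence $\gamma=0$.

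Let $F$ vanish to order $j$ over the other line. The same argument for $F/H^j$, which has weight $b+nj$ and order $N-2j$, gives $b=-n(N-j)$. So $j=0$.

Thus on the line $R=-v$ the function $f$ is a nonzero multiple of $(1+\cos n\theta)^{-N}$, with a pole of order $2N$ at $\theta=\pi/n$. But $\sigma$ has a simple pole there, so $f=\sum a_l\sigma^l$ has a pole of order at most $N$. This contradiction completes the proof of Theorem~\ref{main}.

\section{Conclusion}

For integer $m$ and real $k\neq0,-1$, the flow of (\ref{T}) can have a nontrivial polynomial integral only if $0\le m\le4$. For these $m$ it has an explicit additional integral at every $k$. For $m\neq2$, the existence of a polynomial one is the arithmetic condition of Theorem~\ref{main}. Every least order occurs, and the lists in \cite{pt21,ts17} are part of the cases with $N_{k,m}\le4$. There are new cases even at third order, namely $m=4$ with $k=-1/2$ and $k=-1/5$.

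The theorem also restricts natural systems on these metrics.

\begin{prop}
For any smooth potential $V$, every polynomial integral of $T+V$ of order less than $N_{k,m}$ is a polynomial in $T+V$. In particular, if $N_{k,m}=\infty$, then no potential admits an additional polynomial integral.
\end{prop}

\begin{proof}
The leading part of the integral commutes with $T$, so it equals $cT^l$. Subtract $c(T+V)^l$ and use induction on the order.
\end{proof}

We have not treated noninteger $m$. It also remains open which potentials preserve the new integrals of fifth and tenth order, and whether the corresponding variables of separation come from B\"acklund transformations, as they do in \cite{ts17}.

\end{document}
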